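\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{open}{Open Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dTV}{\mathrm{d_{TV}}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}

\title{\textbf{Subtree counts and quantitative influence of the seed graph in preferential attachment trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien, Duquesne, Kortchemski and Manolescu proved that linear preferential attachment trees grown from two different seeds stay at positive total variation distance. We show that the smallest such distance, over seeds with at most $k$ vertices, is a stretched exponential: it lies between $\exp(-Ck^{2/3})$ and $\exp(-ck^{1/2})$. The same holds for every affine attachment rule and for uniform attachment. The lower bound has two ingredients. A difference in the number of copies of a tree with $r$ leaves forces a distance of at least $k^{-Cr}$, and every tree with $k$ vertices is determined by its numbers of subtrees with $O(k^{0.665})$ leaves.
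\end{abstract}

\section{Introduction}

In a preferential attachment tree, vertices arrive one at a time and tend to connect to vertices of large degree \cite{Szy87,BA99}. We consider the whole affine family of such models. Fix $\theta\in[0,1)$ and a finite tree $S$ with at least two vertices, called the seed. Set $T^{(S)}_{|S|}=S$, and obtain $T^{(S)}_{n+1}$ by joining a new vertex to a vertex $v$ of $T^{(S)}_n$ chosen with probability
\[
\frac{\theta\deg(v)+1-2\theta}{n-2\theta}.
\]
The linear model is $\theta=1/2$, attachment proportional to $\deg(v)+\delta$ with $\delta>-1$ is $\theta=1/(2+\delta)$, and uniform attachment is $\theta=0$. Trees are considered up to isomorphism. The letters $c,C$ denote positive constants which depend only on $\theta$ and may change from line to line.

\paragraph{Separation of seeds.} For two seeds $S,S'$, put
\[
d_n(S,S')=\dTV\big(T_n^{(S)},T_n^{(S')}\big),\qquad d(S,S')=\lim_{n\to\infty}d_n(S,S').
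\]
The limit exists since $d_n$ is nonincreasing. Bubeck, Mossel and R\'acz \cite{BMR15} conjectured that, in the linear model, $d$ is a metric on trees with at least $3$ vertices, and proved that it separates seeds with different degree sequences. The conjecture is Theorem~1 of Curien, Duquesne, Kortchemski and Manolescu \cite{CDKM15}. It was extended to uniform attachment by Bubeck, Eldan, Mossel and R\'acz \cite{BEMR17} and to affine rules by Marchand and Manolescu \cite{MM20}. See \cite{DR19,LP19} for the related problem of locating the seed inside the tree.

These theorems assert that $d(S,S')>0$, but give no estimate in terms of the size of the seeds. Our main result provides one from each side.

\begin{theorem}\label{thm:main}
The following assertions hold for every $\theta\in[0,1)$.
\begin{enumerate}
\item[(i)] If $S\neq S'$ are trees with at least $3$ and at most $k$ vertices, then
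\[
d(S,S')\geq\exp\big(-Ck^{2/3}\big).
\]
\item[(ii)] For every large enough $k$, there are trees $S\neq S'$ with $k$ vertices and degrees at most $C$ such that
\[
d(S,S')\leq d_{6k}(S,S')\leq\exp\big(-ck^{1/2}\big).
\]
\end{enumerate}
\end{theorem}

Thus the worst separation is neither polynomial nor exponential in $k$. The two exponents do not match: we conjecture that $1/2$ is the right one, but have not been able to prove it (see Section~\ref{sec:comments}). The closest pairs have equal sizes when $k$ is large, because seeds of different sizes are always at distance at least $k^{-C}$ (Proposition~\ref{prop:sizes}). Theorem~\ref{thm:main} also bounds the number of observations needed to recover a seed exactly.

\begin{corollary}\label{cor:samples}
Let $S$ be an unknown seed with $3\leq|S|\leq k$. For every $n\geq k$, it can be identified with probability at least $1-e^{-k}$ from $\exp(Ck^{2/3})$ independent copies of $T_n^{(S)}$. If $k$ is large and $n\geq6k$, every procedure using at most $\exp(ck^{1/2})$ copies fails with probability at least $1/3$ for some seed.
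\end{corollary}

\paragraph{Subtrees with few leaves.} An embedding of a tree $\tau$ in a tree $S$ is an injective graph homomorphism, and $\emb(\tau,S)$ denotes the number of embeddings. As in \cite{CDKM15}, we sum a weight over all embeddings of $\tau$ in the grown tree, and take $\tau$ minimal so that lower order terms cancel. As in \cite{BEMR17}, the weight depends on sizes of subtrees. The new point is a choice of weights for which the cost of estimating $\emb(\tau,S)$ is governed by the number of \emph{leaves} of $\tau$, however many vertices $\tau$ has. This leads to a deterministic question, answered by our second result.

\begin{theorem}\label{thm:leaves}
If $S\neq S'$ are trees with $k$ vertices, there is a tree $\tau$ with at most $14\,k^{0.665}$ leaves such that $\emb(\tau,S)\neq\emb(\tau,S')$.
\end{theorem}

It is essential to count leaves: in reconstruction from subgraphs with few vertices, about $k/2$ vertices may be needed (see \cite{GJST21}). The seeds of Theorem~\ref{thm:main}(ii) are obtained by repeatedly regrouping four subtrees. A four-subtree construction appears in the work of Clifton et al.\ \cite{Cli23} on decks of binary trees. Lin \cite[Prop.~B.2]{Lin26} adapts it to produce trees with $n$ leaves on which the lengths spanned by order $\sqrt n$ random leaves have the same law. What we prove here is that such a regrouping squares a total variation distance.

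\paragraph{Outline.} Section~\ref{sec:lower} derives Theorem~\ref{thm:main}(i) from Theorem~\ref{thm:leaves}. The latter is proved in Section~\ref{sec:leaves}, which involves no probability. Section~\ref{sec:upper} contains the proofs of Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:samples}, and Section~\ref{sec:comments} discusses the remaining gap.

\section{Influence of the seed graph}\label{sec:lower}

\subsection{Two lower bounds}

\begin{proposition}\label{prop:leaves}
Let $S,S'$ be trees with $k\geq3$ vertices. If $\emb(\tau,S)\neq\emb(\tau,S')$ for some tree $\tau$ with at most $r$ leaves, then $d(S,S')\geq k^{-Cr}$.
\end{proposition}

\begin{proposition}\label{prop:sizes}
If $3\leq|S|<|S'|=k$, then $d(S,S')\geq k^{-C}$.
\end{proposition}

These are proved in the next four subsections. Let us first see that they suffice.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $|S|\neq|S'|$, apply Proposition~\ref{prop:sizes}. Otherwise, Theorem~\ref{thm:leaves} and Proposition~\ref{prop:leaves} give $d(S,S')\geq\exp(-Ck^{0.665}\log k)$, and $0.665<2/3$.
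\end{proof}

\subsection{Continuous time and moment estimates}\label{sec:continuous}

Let $S$ be a seed with $k\geq3$ vertices. Let each vertex $v$ give birth at rate $\theta\deg(v)+1-2\theta$, called its weight. Write $T^S(t)$ for the tree at time $t$ and $N_t$ for its size. The total rate is $N_t-2\theta$. Hence $T^S(t)=T^{(S)}_{N_t}$, where $N_t$ is independent of the discrete chain and has a law depending only on $k$. For two possibly random seeds with $k$ vertices, it follows that
\begin{equation}\label{eq:tv}
\dTV\big(T^S(t),T^{S'}(t)\big)=\E\big[d_{N_t}(S,S')\big]\ \xrightarrow[t\to\infty]{}\ d(S,S').
\end{equation}
For any real function $X$ of an unlabelled tree, an optimal coupling of two random trees $T,T'$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
\big|\E X(T)-\E X(T')\big|\leq\dTV(T,T')^{1/2}\big(\|X(T)\|_2+\|X(T')\|_2\big).
\end{equation}

For an oriented edge $e$ of $T^S(t)$, the \emph{branch} $B_e$ is the component containing the head of $e$ after the edge is deleted. Write $\bar e$ for the reversed edge and $x_e=e^{-t}|B_e|$. We use three standard facts about linear birth processes (see \cite[Ch.~III]{AN72}). Below, $(x)_p=x(x+1)\cdots(x+p-1)$.

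\begin{enumerate}
\item[(F1)] A branch with $s$ vertices has total weight $s-\theta$. Its size $Z_s(t)$ after a time $t$ satisfies $\E[(Z_s(t)-\theta)_p]=(s-\theta)_p\,e^{pt}$, and $e^{-t}Z_s(t)$ converges in law to $\mathrm{Gamma}(s-\theta)$. Similarly, $\E[(N_t-2\theta)_p]=(k-2\theta)_p\,e^{pt}$.
\item[(F2)] The birth times of the children of a vertex of initial weight $a$ have $j$-th factorial moment measure
\[
a(a+\theta)\cdots(a+(j-1)\theta)\prod_{i=1}^je^{\theta u_i}\,\dd u_i .
\]
Given these times, the subtrees of the children evolve independently. The offspring of distinct seed vertices are independent.
\item[(F3)] The offspring of a vertex of initial weight $a+a'$ is the union of two independent offsprings, with initial weights $a$ and $a'$. In particular, the rooted tree obtained from $T^S(t)$ by contracting $S$ to a point has a law depending only on $k$ and $t$.
\end{enumerate}

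For $k<i\leq N_t$, let $V_i$ be the size at time $t$ of the subtree of the $i$-th vertex. Set
\[
M=e^{-t}N_t,\qquad G=k+\sum_{k<i\leq N_t}(V_i/N_t)^2,\qquad R=M^4G .
\]

\begin{lemma}\label{lem:moments}
For all integers $p\geq1$ and all $t$, we have $\|R\|_p\leq C(k+p)^6$. Moreover, for $r\geq2$,
\begin{equation}\label{eq:tuples}
\sum_{(e_1,\dots,e_r)}\ \prod_{j=1}^rx_{e_j}^4\leq(2R)^r,
\end{equation}
where the sum is over $r$-tuples of oriented edges with pairwise disjoint branches.
\end{lemma}

\begin{proof}
Condition on $N_t=n$. In the discrete chain, $V_i-\theta$ evolves as a P\'olya urn, and $(V_i-\theta)_p/(j-2\theta)_p$ is a martingale in the current size $j\geq i$. Therefore
\[
\E\big[(V_i-\theta)^p\mid N_t=n\big]\leq(1-\theta)_p\frac{(n-2\theta)_p}{(i-2\theta)_p}\leq\Big(\frac{pn}{i-2}\Big)^p .
\]
Since $V_i\leq(V_i-\theta)/(1-\theta)$, Minkowski's inequality bounds the conditional $L^p$ norm of $G$ by $C(k+p)^2$. Since $N_t\leq3(N_t-2\theta)$, (F1) gives $\|M\|_{4p}\leq3(k+4p)$. The first claim follows.

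If the branches are disjoint, then $x_{e_{j+1}}\leq x_{\bar e_j}$, with indices taken modulo $r$. The sum in \eqref{eq:tuples} is thus at most $\big(\sum_ex_e^2x_{\bar e}^2\big)^r$. Finally, $x_e^2x_{\bar e}^2$ is at most $M^4$ for an edge of $S$, and at most $M^4(V_i/N_t)^2$ for the edge created with the $i$-th vertex.
\end{proof}

\subsection{Constructing the weights}

We need a function of $x_e$ which has mean one on every branch of the seed, yet is small enough near $0$ to be summed over all edges. This is possible at polynomial cost because only $k$ initial sizes have to be considered.

\begin{lemma}\label{lem:weights}
For all $t\geq t_0(k,\theta)$, there are functions $h,h_1$ on $(0,\infty)$, bounded in absolute value by $Ck^{10}x^4$, such that for $1\leq s\leq k$,
\begin{equation}\label{eq:h}
\E\,h\big(e^{-t}Z_s(t)\big)=1,\qquad\E\,h_1\big(e^{-t}Z_s(t)\big)=\mathbf 1_{\{s=1\}},
\end{equation}
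and such that
\begin{equation}\label{eq:h0}
\int_0^te^{\theta u}\,\E\,h\big(e^{-t}Z_1(t-u)\big)\,\dd u=0 .
\end{equation}
\end{lemma}

\begin{proof}
Define finite measures $\rho_{t,0},\dots,\rho_{t,k}$ on $e^{-t}\mathbb N$ as follows. For bounded $g$, let $\rho_{t,s}(g)$ be the first expectation in \eqref{eq:h} when $s\geq1$, and the integral in \eqref{eq:h0} when $s=0$, with $h(x)$ replaced by $x^4g(x)$. As $t\to\infty$, they converge vaguely on $(0,\infty)$ to
\[
\rho_s(\dd x)=\frac{x^{s+3-\theta}e^{-x}}{\Gamma(s-\theta)}\,\dd x\quad(s\geq1),\qquad\rho_0(\dd x)=\frac{x^{3-\theta}e^{-x}}{\Gamma(1-\theta)}\,\dd x .
\]
For $s\geq1$ this is (F1). For $s=0$, use dominated convergence, with $\E[(e^{-t}Z_1(t-u))^4]\leq Ce^{-4u}$, and the identity
\[
\int_0^\infty e^{\theta u}\,\E f(e^{-u}\xi)\,\dd u=\int_0^\infty f(x)\,\frac{x^{-1-\theta}e^{-x}}{\Gamma(1-\theta)}\,\dd x,\qquad\xi\sim\mathrm{Gamma}(1-\theta).
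\]

For $\lambda\in\R^{k+1}$, we have $\sum_s\lambda_s\rho_s=P(x)x^{3-\theta}e^{-x}\dd x$, where
\[
P(x)=\frac{\lambda_0}{\Gamma(1-\theta)}+\sum_{s=1}^k\frac{\lambda_sx^s}{\Gamma(s-\theta)}.
\]
The total variation norm $\|\lambda\|$ of this signed measure is a norm on $\R^{k+1}$. Let $P^*=\max_{[0,1]}|P|$. By Markov's inequality for polynomials \cite[Ch.~5]{BE95}, $|P'|\leq2k^2P^*$ on $[0,1]$. Hence $|P|\geq P^*/2$ on a subinterval of length $1/(4k^2)$, which gives $P^*\leq Ck^8\|\lambda\|$. Now
\[
\lambda_1=\Gamma(1-\theta)P'(0),\qquad\sum_{s=1}^k\lambda_s=\int_0^\infty\big(P(x)-P(0)\big)x^{-1-\theta}e^{-x}\,\dd x .
\]
The part of the integral over $[0,1]$ is at most $2k^2P^*/(1-\theta)$ in absolute value, and the rest is at most $\|\lambda\|+P^*$. Both displayed quantities are therefore bounded by $Ck^{10}\|\lambda\|$.

The total variation norm is lower semicontinuous under vague convergence, and the unit sphere of $\R^{k+1}$ is compact. So for $t$ large, the norm of $\sum_s\lambda_s\rho_{t,s}$ is at least $\|\lambda\|/2$ for all $\lambda$. The linear forms sending $\sum_s\lambda_s\rho_{t,s}$ to $\sum_{s\geq1}\lambda_s$ and to $\lambda_1$ are then well defined, with norms at most $Ck^{10}$. By the Hahn--Banach theorem in $\ell^1(e^{-t}\mathbb N)$, they are represented by functions $g,g_1$ bounded by $Ck^{10}$. Take $h=x^4g$ and $h_1=x^4g_1$, extended by $0$.
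\end{proof}

\subsection{The triangular relation}

Fix $t\geq t_0$, and let $\tau$ be a tree with at least $3$ vertices. For a leaf $w$ of $\tau$, let $e_w$ be the edge of $\tau$ oriented towards $w$. Our observable is
\[
X_\tau=\sum_{\phi}\ \prod_{w\text{ leaf of }\tau}h\big(x_{\phi(e_w)}\big),
\]
where $\phi$ runs over the embeddings of $\tau$ in $T^S(t)$. It is a function of the unlabelled tree.

\begin{lemma}\label{lem:triangular}
There are real numbers $b_0$ and $b_\sigma$, indexed by the proper subtrees $\sigma$ of $\tau$, such that for every seed $S$ with $k$ vertices,
\[
\E X_\tau=\emb(\tau,S)+\sum_{\sigma\subsetneq\tau}b_\sigma\,\emb(\sigma,S)+b_0 .
\]
\end{lemma}

\begin{proof}
All sums below are bounded by polynomials in $N_t$, hence are integrable. Consider first the embeddings which send no internal vertex of $\tau$ into $S$. They send at most one leaf into $S$. Their total contribution is a function of the tree in which $S$ is contracted, the contracted vertex being counted $k$ times in branch sizes. By (F3), its expectation $b_0$ does not depend on $S$.

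Group the other embeddings according to the subtree $\tau'=\phi^{-1}(S)$, which contains an internal vertex of $\tau$, and to the restriction $\psi:\tau'\to S$. Call the components of $\tau\setminus\tau'$ \emph{pieces}, and let $j_v$ be the number of pieces attached to $v\in\tau'$. If a leaf $w$ of $\tau$ lies in $\tau'$, so does its neighbour, and $\psi(e_w)$ is an edge of $S$. The branches of these edges are disjoint and avoid the images of the internal vertices of $\tau$. By independence and \eqref{eq:h}, each contributes a factor $1$.

The pieces attached to $v$ are sent into the subtrees of distinct new children of $\psi(v)$. By (F2), the expected contribution of $(\tau',\psi)$ is
\begin{equation}\label{eq:pieces}
\prod_{\text{pieces }\pi}I_\pi\ \cdot\prod_{v\in\tau'}a_v(a_v+\theta)\cdots(a_v+(j_v-1)\theta),\qquad a_v=\theta\deg_S\psi(v)+1-2\theta .
\end{equation}
Here $I_\pi$ is the integral, against $e^{\theta u}\dd u$ on $[0,t]$, of the expected weighted number of rooted embeddings of $\pi$ in the subtree of a vertex born at time $u$. It does not depend on $S$. By \eqref{eq:h0}, $I_\pi=0$ if $\pi$ is a single vertex.

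The factor indexed by $v$ in \eqref{eq:pieces} is a polynomial of degree at most $j_v$ in $\deg_S\psi(v)-\deg_{\tau'}v$. Expand it in falling factorials. The one of order $i\leq j_v$ counts the ways of extending $\psi$, inside $S$, to the roots of $i$ given pieces attached to $v$. Summing over $\psi$, we get a linear combination of the numbers $\emb(\sigma,S)$ with $\tau'\subset\sigma\subset\tau$. The tree $\sigma=\tau$ can only occur if every piece is a single vertex. In that case \eqref{eq:pieces} vanishes unless $\tau'=\tau$, and $\tau'=\tau$ contributes exactly $\emb(\tau,S)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leaves}]
Among the trees with at most $r$ leaves for which the two counts differ, choose $\tau$ with the fewest vertices. Then $3\leq|\tau|\leq k$. Its subtrees also have at most $r$ leaves, so by Lemma~\ref{lem:triangular} the expectations of $X_\tau$ under the two seeds differ by a nonzero integer.

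An embedding is determined by the images of the edges $e_w$, and these have disjoint branches. If $\tau$ has $\ell\leq\min(r,k)$ leaves, Lemmas~\ref{lem:moments} and~\ref{lem:weights} give
\[
\|X_\tau\|_2\leq\big(Ck^{10}\|R\|_{2\ell}\big)^\ell\leq k^{Cr}
\]
under both seeds, uniformly in $t\geq t_0$. We conclude by \eqref{eq:cs} and \eqref{eq:tv}.
\end{proof}

\subsection{Seeds of different sizes}

\begin{proof}[Proof of Proposition~\ref{prop:sizes}]
We compare $S'$ with the random seed $T^{(S)}_k$ by estimating the first two moments of the number of leaves. Set
\[
Y_1=\sum_eh_1(x_e)h(x_{\bar e}),\qquad Y_2=\sum_{(e,e')}h_1(x_e)h_1(x_{e'}),
\]
the second sum being over ordered pairs of oriented edges with disjoint branches. By Lemma~\ref{lem:moments}, both have $L^2$ norm at most $k^C$. We claim that for any seed with $k$ vertices and $L$ leaves,
\begin{equation}\label{eq:Y}
\E Y_1=L+b_1,\qquad\E Y_2=L(L-1)+b_2L+b_3,
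\end{equation}
where $b_1,b_2,b_3$ do not depend on the seed and $|b_2|\leq k^C$.

By (F3), the terms involving no seed edge give the constants $b_1$ and $b_3$. By \eqref{eq:h} and independence, those involving only seed edges give $L$ and $L(L-1)$. There remain the pairs in $Y_2$ made of a seed edge $e$ and a new edge $e'$. Such an $e'$ is any new edge of $B_{\bar e}$ pointing away from the seed. The sum $U_e$ of $h_1(x_{e'})$ over these edges is independent of $x_e$, so by \eqref{eq:h} only the $L$ edges $e$ pointing to a leaf of the seed contribute. For them, $B_{\bar e}$ starts with $k-1$ vertices, and $\E U_e$ does not depend on the seed, by (F3). As $|U_e|\leq Ck^{10}R$, the claim holds with $b_2=2\E U_e$.

Let $L'$ be the number of leaves of $S'$, and put $Y=Y_2-(2L'-1+b_2)Y_1$. Then $\|Y\|_2\leq k^C$, and \eqref{eq:Y} shows that $\E Y$ equals $(L-L')^2$ plus a constant. The expectations of $Y$ under the seeds $T_k^{(S)}$ and $S'$ thus differ by $\E[(L-L')^2]$, where $L$ is now the number of leaves of $T_k^{(S)}$. Since $k-1\geq3$, the tree $T^{(S)}_{k-1}$ has both a leaf and an internal vertex. The next step therefore keeps the number of leaves, or increases it, each with probability at least $(1-\theta)/k$. Hence $\E[(L-L')^2]\geq(1-\theta)/k$, and we conclude by \eqref{eq:cs} and \eqref{eq:tv}.
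\end{proof}

\section{Subtrees with few leaves}\label{sec:leaves}

Throughout this section, $\gamma=0.665$.

\subsection{The order of a signed measure}

A rooted tree $T$ is identified with the multiset of its \emph{children}, that is, of the subtrees rooted at the neighbours of its root. Let $c_y(T)$ be the multiplicity of the rooted tree $y$ in this multiset. For a function $f$ on rooted trees, put
\[
Af(T)=\sum_yc_y(T)f(y).
\]
For a rooted tree $\tau$ with children $\tau_1,\dots,\tau_j$, define recursively $F_\tau=\prod_iAF_{\tau_i}$, the empty product being $1$. Thus $F_\tau(T)$ counts the depth-preserving homomorphisms from $\tau$ to $T$. Let $\ell(\tau)$ be the number of childless vertices of $\tau$ other than the root, and let $\A_q$ be the linear span of the $F_\tau$ with $\ell(\tau)\leq q$. Then
\[
\A_p\cdot\A_q\subset\A_{p+q},\qquad A\A_q\subset\A_{\max(q,1)} .
\]

By a \emph{measure} we mean a finitely supported real signed measure $\nu$ on rooted trees. Let $\Sigma(\nu)$ be the total number of edges of the trees in its support, and define its \emph{order} by
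\[
\ord(\nu)=\inf\{q\geq0:\nu(f)\neq0\text{ for some }f\in\A_q\}.
\]

\begin{proposition}\label{prop:order}
Every nonzero measure $\nu$ satisfies $\ord(\nu)\leq4\,\Sigma(\nu)^\gamma$.
\end{proposition}

Theorem~\ref{thm:leaves} follows by rooting the two trees at their centres.

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
If $S$ and $S'$ have different diameters, take a path for $\tau$. Otherwise, let $D\geq2$ be the common diameter. Let $f_i\in\A_1$ count the vertices at depth $i$, and set
\[
p=Af_i\cdot Af_j-A(f_if_j)\in\A_2,\qquad i=\lfloor D/2\rfloor-1,\quad j=\lceil D/2\rceil-1 .
\]
If $(S,v)$ denotes $S$ rooted at $v$, then $p(S,v)$ counts the oriented paths of length $D$ that reach $v$ after $\lfloor D/2\rfloor$ steps. It is positive exactly when $v$ is one of the at most two centres of $S$. Hence
\[
\nu=\sum_{v\in S}p(S,v)\,\delta_{(S,v)}-\sum_{v\in S'}p(S',v)\,\delta_{(S',v)}
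\]
is nonzero and has $\Sigma(\nu)\leq4k$. By Proposition~\ref{prop:order}, some rooted tree $\tau$ with $\ell(\tau)\leq4(4k)^\gamma+2$ satisfies $\sum_vF_\tau(S,v)\neq\sum_vF_\tau(S',v)$.

Sort the homomorphisms according to which vertices of $\tau$ they identify. This writes $\sum_vF_\tau(S,v)$ as a sum of terms $\emb(\sigma,S)$, over a list of quotient trees $\sigma$ that does not depend on $S$. Each $\sigma$ has at most $\ell(\tau)+1\leq14k^\gamma$ leaves, and one of them distinguishes $S$ from $S'$.
\end{proof}

\subsection{First reductions}

We prove Proposition~\ref{prop:order} by induction on $\Sigma=\Sigma(\nu)$. Let $X$ be the support of $\nu$ and $m=|X|$. If $\nu(1)\neq0$ the order is $0$, so we assume that $\nu(1)=0$. In particular $m\geq2$ and $\Sigma\geq1$. We will repeatedly use that
\begin{equation}\label{eq:mult}
\ord(\nu)\leq p+\ord(g\nu)\qquad\text{if }g\in\A_p\text{ and }g\nu\neq0 .
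\end{equation}

\emph{Common children.} Suppose that all trees of $X$ share a child. Removing it changes each $Af$ by an additive constant. Since $\A_q$ is spanned by the products $\prod_iAf_i$ with $f_i\in\A_{q_i}$, $q_i\geq1$ and $\sum_iq_i\leq q$, the order is unchanged. As $\Sigma$ decreases, the induction hypothesis applies.

\emph{Different sizes.} Suppose that the number of edges takes $q\geq2$ values on $X$, so that $(q-1)^2\leq2\Sigma$. On $X$, this number agrees with an element of $\A_1$. Multiplying $\nu$ by a polynomial of degree $q-1$ in it, we keep only one size class, which we choose with at most $\Sigma/2$ edges in total. By \eqref{eq:mult},
\[
\ord(\nu)\leq\sqrt{2\Sigma}+4(\Sigma/2)^\gamma\leq4\Sigma^\gamma .
\]

\emph{Passing to the children.} Let $\nu'=\sum_y\nu(c_y)\delta_y$, so that $\nu'(f)=\nu(Af)$. If $\nu'\neq0$, then $\ord(\nu)\leq\max(1,\ord(\nu'))$ and $\Sigma(\nu')<\Sigma$. The induction hypothesis applies again.

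\subsection{The cancelling case}

We may now assume that the trees of $X$ have the same size and no common child, and that $\nu$ annihilates every affine function of the counts $c_y$. We measure orders in units of $4\Sigma^\gamma$. Writing $\omega=\ord(\nu)/(4\Sigma^\gamma)$, we must show that $\omega\leq1$.

Call $y$ a \emph{type} if it is a child of some tree of $X$. Each $c_y$ is then nonconstant on $X$, with minimum $0$. With $|y|$ the number of vertices of $y$, set
\[
\mu_y=\sum_{T\in X}c_y(T),\qquad s_y=\frac{|y|}{\Sigma},\qquad\text{so that}\quad\sum_y\mu_ys_y=1 .
\]
For $X'\subset X$, let $s(X')$ be the sum of $s_y$ over the types whose count is not constant on $X'$. Let $z(X')$ be the sum of $s_y$ over the types whose count is identically $1$ on $X'$. Put
\[
\sigma=s(X)=\sum_ys_y,\qquad\varphi(X')=|X'|\Big(\frac1m-z(X')\Big).
\]
Once the common children are removed, the trees of $X'$ have at most $\varphi(X')\Sigma$ edges in total, and every type with nonconstant count is still present. Hence
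\begin{equation}\label{eq:s}
s(X')\leq\min\{\varphi(X'),\ \sigma-z(X')\}.
\end{equation}

\begin{lemma}\label{lem:cost}
On $X$, every count agrees with an element of $\A_p$, where $p\leq4(\sigma\Sigma)^\gamma$. If a count $c_y$ takes $q$ values on $X$ and $X_0$ is one of its level sets, then
\begin{equation}\label{eq:key}
\omega\leq(q-1)\sigma^\gamma+\min\big\{(|X_0|-1)\,s(X_0)^\gamma,\ \varphi(X_0)^\gamma\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X'\subset X$ have at least two points, and let $D$ be the set of types whose count is not constant on $X'$. Put $p=\lfloor4(s(X')\Sigma)^\gamma\rfloor\geq1$. By the induction hypothesis, no nonzero measure on $D$ annihilates $\A_p$. So every function on $D$ is the restriction of some $f\in\A_p$. If $f$ restricts to the indicator of $y'\in D$, then $Af-c_{y'}$ is constant on $X'$. Thus every count agrees on $X'$ with an element of $\A_p$. The choice $X'=X$ gives the first assertion.

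Multiplying $\nu$ by a polynomial of degree $q-1$ in $c_y$ restricts it to $X_0$. By \eqref{eq:mult}, this costs at most $(q-1)\sigma^\gamma$. We may then isolate one point of $X_0$ with $|X_0|-1$ further affine factors, each costing at most $s(X_0)^\gamma$. Alternatively, we may remove the common children of $X_0$ and apply the induction hypothesis.
\end{proof}

Fix a type $y$ for which $\mu=\mu_y$ is minimal, so that $\sigma\leq1/\mu$. Let $q\geq2$ be the number of values of $c_y$, and $b$ the size of its smallest level set. Then $\mu\geq bq(q-1)/2$, and \eqref{eq:key} gives
\begin{align}
\omega&\leq(q+b-2)\,\mu^{-\gamma},\label{eq:one}\\
\omega&\leq(q-1)\,\mu^{-\gamma}+(b/m)^\gamma,\qquad\text{where }b/m\leq1/q.\label{eq:two}
\end{align}
The numerical inequalities below follow from
\begin{gather*}
2^{-\gamma}<0.6307,\qquad3^{-\gamma}<0.4817,\qquad5^{-\gamma}<0.3430,\\
(2/9)^\gamma<0.3679,\qquad(4/9)^\gamma<0.5832,\qquad(7/20)^\gamma<0.4976 .
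\end{gather*}
Note also that $(q-1)^{1-\gamma}q^{-\gamma}$ is decreasing for $q\geq3$. The following table settles all cases but one.
\begin{center}
\begin{tabular}{lll}
case & inequality & bound on $\omega$\\\hline
$q\geq3$, $b=1$ & \eqref{eq:one} & $2\cdot3^{-\gamma}<0.97$\\
$q=3$, $b=2$ & \eqref{eq:one} & $3\cdot6^{-\gamma}<0.92$\\
$q=3$, $b\geq3$ & \eqref{eq:two} & $2\cdot9^{-\gamma}+3^{-\gamma}<0.95$\\
$q\geq4$, $b\geq2$ & \eqref{eq:two} & $3\cdot12^{-\gamma}+4^{-\gamma}<0.98$\\
$q=2$, $\mu\geq5$ & \eqref{eq:two} & $5^{-\gamma}+2^{-\gamma}<0.98$
\end{tabular}
\end{center}
There remains the case $q=2$ and $\mu\leq4$. The indicators of the two level sets of $c_y$ are affine functions of $c_y$, so both sets have $\nu$-mass zero. Hence $b\geq2$, $m\geq4$ and $\mu\geq2$.

\paragraph{The case $\mu\in\{3,4\}$.} If some quadratic polynomial in the counts is not annihilated by $\nu$, then $\omega\leq2\sigma^\gamma\leq2\cdot3^{-\gamma}<1$ by Lemma~\ref{lem:cost}. Assume therefore that $\nu$ annihilates all of them.

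If a count takes two values, the restriction of $\nu$ to either level set annihilates affine functions, so each level set has at least three points. If it takes three values, each level set has mass zero and so has at least two points. Consequently $\mu_{y'}\geq6$ whenever $c_{y'}$ takes three or more values. If $\mu_{y'}\leq5$, then $c_{y'}$ is the indicator of a set of $\mu_{y'}$ points.

Suppose that $\mu=3$, and let $X_0$ be the three-point support of $c_y$. The restriction of $\nu$ to $X_0$ annihilates affine functions, so no count takes exactly two values on $X_0$. Every type whose count varies on $X_0$ thus has $\mu_{y'}\geq6$. Writing $s=s(X_0)$, we get $s\leq1/6$ and $\sigma\leq s+(1-6s)/3$, whence $\sigma+2s\leq1/2$. By \eqref{eq:key} and concavity,
\[
\omega\leq\sigma^\gamma+2s^\gamma\leq3\cdot6^{-\gamma}<1 .
\]

Suppose that $\mu=4$, so that $m\geq7$. If $m\neq8$, then $b/m\leq4/9$, and \eqref{eq:two} gives $\omega\leq4^{-\gamma}+(4/9)^\gamma<0.99$. Let $m=8$, and let $x=4\sum s_{y'}\in[0,1]$, the sum being over the types with $\mu_{y'}=4$. Then $\sigma\leq x/4+(1-x)/5$. The supports of two such types $y',y''$ cannot share exactly three points, for $c_{y'}(1-c_{y''})$ would be a quadratic polynomial supported on one point. So there are at most $\binom83/4=14$ distinct supports, and one of them, $X_0$, has $z(X_0)\geq x/56$. By \eqref{eq:key},
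\[
\omega\leq\Big(\frac15+\frac x{20}\Big)^\gamma+\Big(\frac12-\frac x{14}\Big)^\gamma .
\]
The right side is concave in $x$, and its derivative at $0$ is negative because $(5/2)^{1-\gamma}<10/7$. It is thus at most $5^{-\gamma}+2^{-\gamma}<1$.

\paragraph{The case $\mu=2$.} If $\mu_{y'}=2$, then $c_{y'}$ is the indicator of a pair of trees with opposite $\nu$-masses. These pairs are the edges of a bipartite graph on $X$. Let $J\geq1$ be its number of edges, and let $x=2\sum s_{y'}\in[0,1]$, the sum being over the types with $\mu_{y'}=2$. Then
\[
\sigma\leq\frac x2+\frac{1-x}3=\frac13+\frac x6,
\]
and some edge $X_0$ has $z(X_0)\geq x/(2J)$. With $s=s(X_0)$, the inequalities \eqref{eq:key} and \eqref{eq:s} give
\begin{equation}\label{eq:pair}
\omega\leq\sigma^\gamma+s^\gamma,\qquad s\leq\min\Big\{\frac2m-\frac xJ,\ \sigma-\frac x{2J}\Big\}.
\end{equation}

If $m\geq6$, then $J\leq m^2/4$, so $s\leq2/m-4x/m^2\leq1/3-x/9$. The function $(1/3+x/6)^\gamma+(1/3-x/9)^\gamma$ is concave, and its derivative at $1$ is positive because $(9/4)^{1-\gamma}<3/2$. Hence
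\[
\omega\leq2^{-\gamma}+(2/9)^\gamma<0.999 .
\]

If $m=5$, the graph has no two disjoint edges, since the fifth point would have mass zero. Being bipartite, it is a star. It cannot have four edges because $\nu(1)=0$, so $J\leq3$. By \eqref{eq:pair},
\[
\sigma+s\leq\min\Big\{\frac23+\frac x6,\ \frac{11}{15}-\frac x6\Big\}\leq\frac7{10},
\]
and by concavity $\omega\leq2(7/20)^\gamma<1$.

Finally, let $m=4$. Then $\nu=\alpha(\delta_{T_1}-\delta_{T_2})+\beta(\delta_{T_3}-\delta_{T_4})$, where $X_0=\{T_1,T_2\}$. Writing $\mathbf c(T)$ for the vector of counts, we have
\[
\alpha\big(\mathbf c(T_1)-\mathbf c(T_2)\big)=-\beta\big(\mathbf c(T_3)-\mathbf c(T_4)\big).
\]
Suppose that $|\alpha|\neq|\beta|$. A count that varies on $X_0$ changes by two distinct positive integers on the two pairs, so its type has $\mu_{y'}\geq3$. Thus $s\leq1/3$ and $\sigma\leq s+(1-3s)/2$. This gives $\sigma+s\leq2/3$ and $\omega\leq2\cdot3^{-\gamma}<1$.

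Suppose that $|\alpha|=|\beta|$. The four count vectors then form a parallelogram $u,\,u+v,\,u+w,\,u+v+w$, with masses proportional to $1,-1,-1,1$. Viewing $v$ and $w$ as nonzero measures on types, we see that $\nu(Af\cdot Af')$ is a fixed nonzero multiple of
\[
v(f)w(f')+w(f)v(f').
\]
Let $s'$ and $s''$ be the sums of $s_{y'}$ over the supports of $v$ and $w$, say with $s'\leq s''$. As $\mu_{y'}=2|v_{y'}|+2|w_{y'}|$, we have $s'+s''\leq1/2$. By the induction hypothesis, there are $f\in\A_p$ and $f'\in\A_{p'}$ with $v(f)\neq0$ and $w(f')\neq0$, where $1\leq p\leq4(s'\Sigma)^\gamma$ and $1\leq p'\leq4(s''\Sigma)^\gamma$. If $w(f)\neq0$, then $\nu((Af)^2)\neq0$. Otherwise $\nu(Af\cdot Af')\neq0$. In both cases,
\[
\omega\leq(s')^\gamma+(s'')^\gamma\leq2\cdot4^{-\gamma}<1 .
\]
This completes the induction, and the proof of Proposition~\ref{prop:order}.\qed

\section{Seeds that are hard to tell apart}\label{sec:upper}

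We return to the continuous-time process of Section~\ref{sec:continuous}, which we now stop at time $1$. The decomposition below is a variant of the decompositions into planted trees of \cite{CDKM15,MM20}.

Write $[a_1,\dots,a_j]$ for the rooted tree with children $a_1,\dots,a_j$, and $\bullet$ for the tree with one vertex. Given a rooted tree $a$, join its root to an extra vertex $o$. Give $o$ the initial weight $\theta$, and give the vertices of $a$ their usual weights. Let $P_a$ be the law at time $1$ of the forest hanging from $o$, viewed as a multiset of unlabelled rooted trees. Let $*$ be convolution with respect to the union of forests, and $\|\cdot\|$ the $\ell^1$ norm. Convolution is commutative, and the norm is submultiplicative.

If $a=[a_1,\dots,a_j]$, the root of $a$ has weight $(1-\theta)+j\theta$. By (F3), the forest hanging from this root is a union of independent forests: one of law $P_{a_i}$ for each $i$, and one whose law does not depend on $a$. Hence there is a fixed Markov kernel $\Phi$ such that
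\begin{equation}\label{eq:kernel}
P_{[a_1,\dots,a_j]}=\Phi(P_{a_1}*\cdots*P_{a_j}).
\end{equation}

\begin{lemma}\label{lem:square}
Let $a\neq b$ be rooted trees, and set $a'=[[a,a],[b,b]]$ and $b'=[[a,b],[a,b]]$. Then $a'\neq b'$, both have $2|a|+2|b|+3$ vertices, and
\[
\|P_{a'}-P_{b'}\|\leq2\,\|P_a-P_b\|^2 .
\]
\end{lemma}

\begin{proof}
Only the inequality needs a proof. Put $D=P_b-P_a$, $Q=P_{[a,a]}$, $U=\Phi(P_a*D)$ and $W=\Phi(D*D)$. By \eqref{eq:kernel}, $P_{[a,b]}=Q+U$ and $P_{[b,b]}=Q+2U+W$. Therefore
\[
P_{a'}-P_{b'}=\Phi\big(Q*(Q+2U+W)-(Q+U)*(Q+U)\big)=\Phi(Q*W-U*U).
\]
It remains to note that $\|U\|\leq\|D\|$ and $\|W\|\leq\|D\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We first find a starting pair. Both $P_\bullet$ and $P_{[\bullet]}$ charge the forest consisting of the single tree $[\bullet]$. If $\Lambda$ is the Dirac mass at this forest, we can write
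\[
P_\bullet=\eta\Lambda+(1-\eta)\Lambda_1,\qquad P_{[\bullet]}=\eta\Lambda+(1-\eta)\Lambda_2
\]
with $\eta\in(0,1)$ and probability measures $\Lambda_1,\Lambda_2$. Let $a_0$ have $N$ children $\bullet$ and $N+1$ children $[\bullet]$, and let $b_0$ have these two numbers exchanged. Expand the convolutions in \eqref{eq:kernel}. The numbers of factors $\Lambda_1$ and $\Lambda_2$ are independent binomial variables, and they determine the number of factors $\Lambda$. Hence
\[
\|P_{a_0}-P_{b_0}\|\leq2\,\big\|\mathrm{Bin}(N,1-\eta)-\mathrm{Bin}(N+1,1-\eta)\big\|,
\]
which is at most $1/4$ for some $N=N(\theta)$. Iterating Lemma~\ref{lem:square} gives rooted trees $a_j\neq b_j$ with degrees at most $C$ such that, for $j\geq1$,
\[
|a_j|=|b_j|\leq C4^j,\qquad\|P_{a_j}-P_{b_j}\|\leq2^{-2^j}.
\]

For $k$ large, let $j\geq1$ be maximal with $|a_j|<k/2$, so that $2^j\geq c\sqrt k$. Let $S$ be obtained by joining the root of $a_j$ to an endpoint of a path with $k-|a_j|$ vertices, and define $S'$ in the same way from $b_j$. In each tree, the added path is the only maximal pendant path with more than $k/2$ vertices. An isomorphism from $S$ to $S'$ would thus map $a_j$ onto $b_j$ as rooted trees, so $S\neq S'$.

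By (F3), $T^S(1)$ and $T^{S'}(1)$ are obtained by grafting forests of laws $P_{a_j}$ and $P_{b_j}$ onto an independent tree, which has the same law in both cases. By \eqref{eq:tv},
\[
\E\big[d_{N_1}(S,S')\big]\leq\tfrac12\,2^{-2^j}.
\]
Since $\E N_1\leq3k$, we have $N_1\leq6k$ with probability at least $1/2$. As $d_n$ is nonincreasing, $d_{6k}(S,S')\leq2^{-2^j}\leq\exp(-c\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:samples}]
Let $\Delta$ be the lower bound of Theorem~\ref{thm:main}(i). There are at most $4^k$ candidate seeds. For each pair of candidates, fix an event whose probabilities under the two laws differ by at least $\Delta$; this is possible since $d_n\geq d$. Take $\lceil Ck/\Delta^2\rceil$ copies. By Hoeffding's inequality and a union bound, with probability at least $1-e^{-k}$ the empirical frequencies of all these events are within $\Delta/3$ of their true probabilities. The true seed is then the only candidate with this property.

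Conversely, take the two seeds of Theorem~\ref{thm:main}(ii) and $n\geq6k$. The total variation distance between $J$ independent copies grown from each is at most $J\exp(-c\sqrt k)$. When this is at most $1/3$, any procedure fails with probability at least $1/3$ for one of the two seeds.
\end{proof}

\section{Comments, conjectures and open questions}\label{sec:comments}

Let $\Delta_k$ be the minimum of $d(S,S')$ over distinct trees with between $3$ and $k$ vertices. Theorem~\ref{thm:main} leaves a gap between the exponents $1/2$ and $2/3$.

\begin{conjecture}
For every $\theta\in[0,1)$, we have $\Delta_k=\exp(-k^{1/2+o(1)})$.
\end{conjecture}

What is missing is purely combinatorial. Let $r(k)$ be the least $r$ such that any two distinct trees of the same size, at most $k$, differ in the number of embeddings of a tree with at most $r$ leaves. Propositions~\ref{prop:leaves} and~\ref{prop:sizes} give $\Delta_k\geq k^{-Cr(k)}$. Together with Theorems~\ref{thm:main}(ii) and~\ref{thm:leaves}, this shows that for large $k$,
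\[
c\,\frac{\sqrt k}{\log k}\leq r(k)\leq14\,k^{0.665}.
\]
A positive answer to the following question would therefore prove the conjecture for all $\theta$ at once.

\begin{open}
Is $r(k)=O(\sqrt k)$?
\end{open}

The induction of Section~\ref{sec:leaves} cannot answer it as it stands. Passing from $\delta_a-\delta_b$ to $\delta_{[a,a]}-2\delta_{[a,b]}+\delta_{[b,b]}$ doubles the order while roughly tripling $\Sigma$. An argument that carries only the bound $\ord(\nu)\leq C\Sigma(\nu)^\gamma$ from one generation to the next thus requires $\gamma\geq\log2/\log3\approx0.631$. To go further, one would have to keep track of more than the size of the support, for instance of the masses of $\nu$.

\end{document}
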